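\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Eb}{\overline{\mathrm{E}}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\hL}{\widehat{\Lambda}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal local storage without knowledge of the request laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

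\begin{document}
\maketitle

\begin{abstract}
The best causal policy for a local memory stores the items with the largest stochastic intensities, and so requires the laws of the request processes. Carrasco, Ferragut and Paganini asked whether its performance can be approached without them. We answer this question for independent renewal requests with unknown and unrelated laws, and find the optimal rates. Our policy ranks items by the slope of a taut string fitted to their last $n$ inter-request times. For any mixture of increasing and decreasing hazard rates, and any catalog and memory sizes, its miss probability is within $20/\sqrt n$ of the optimum. Started with no data, it has regret $O(\sum_i\sqrt{\lambda_i t})$ against the optimal dynamic policy, where $\lambda_i$ are the request rates. With no assumption on the hazard rates, it comes within $O(\sqrt{b\log(en/b)/n})$ of every causal policy that makes $b$ transfers per request. We prove that all three rates are minimax optimal. For memories that cannot prefetch, we give an eviction rule that is within $O(n^{-1/2}+C^{-1/2})$ of the best eviction policy for arbitrary laws, where $C$ is the memory size.
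\end{abstract}

\section{Introduction}\label{sec:intro}

A local memory holds $C$ items from a catalog of $N$, and a request for any other item is a miss. The rules most used to manage such memories, like Least-Recently-Used (LRU), need no description of the traffic. The rules known to be optimal need a complete one. When the requests for different items are independent renewal processes, the optimal causal policy evaluates the hazard rate of each item at the time elapsed since its last request, and stores the $C$ items with the largest values.

\citet{cfp} computed the large-scale performance of this policy, and their simulations show that LRU falls far short of it when hazard rates increase. They close by asking whether the optimum can be learned from the requests, or approximated by a rule that does not use the laws. They single out the case of increasing hazard rates as open.

The obvious approach is to estimate each hazard rate and bound the loss by the estimation error. This gives little. A monotone hazard rate can in general be estimated from $n$ observations only at rate $n^{-1/3}$, and an arbitrary one at no uniform rate at all. Moreover, the memory constraint couples the errors of all $N$ items, and every spurious oscillation of an estimate can cause a transfer.

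In this paper we show that accurate estimates are not needed. A score only has to satisfy two one-sided inequalities. It must not predict too many requests on any interval of ages, and it must not predict too few on its own sublevel sets. The taut string satisfies both, for every inter-request density. This leads to guarantees that hold for all $N$, $C$ and popularities, and that are optimal up to absolute constants.

\subsection{Related work}

With known laws, optimal timers were obtained by \citet{frp} for decreasing hazard rates, and by \citet{fcp} for increasing ones, using prefetching. The optimality of ranking by stochastic intensity is due to \citet{pnnt}. \citet{cfp} proved it in the framework of stationary point processes and derived the large-scale limit for a scale family. When prefetching is forbidden, the algorithm of \citet{lpr} for a known request distribution is within a factor two of the best online policy \citep{pv}.

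Regret bounds for caching mostly compare with the best \emph{static} content, under adversarial \citep{paschos,bbs} or independent \citep{bura} requests. For renewal traffic this benchmark can miss almost every request while the optimal policy misses almost none (Example~\ref{ex:periodic}). \citet{vk} and \citet{js} compete with finite-state predictors of the request sequence, which do not observe request times. \citet{basu} adapt timers so as to reach a prescribed hit rate. Closest in spirit to our policies are systems that rank items by estimated hazard rates \citep{ylt,torabi} or by related functions of the age \citep{bs,bcc}. These are evaluated on traces, and we know of no bound on their distance to the optimum under unknown laws.

Our estimators come from statistics. The taut string was developed for regression by \citet{mvdg} and \citet{dk}, and \citet{rbv} apply the related fused lasso to hazard estimation. The score in Section~\ref{sec:eviction} is the decreasing hazard estimator of \citet{grenander} and \citet{mp}. The idea that optimal decisions need only calibration and accuracy against a class of tests appears, for supervised learning, in \citet{gopalan}. Our treatment of the sampling noise is a bound on its truncated variation, a notion studied by \citet{lm}.

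\subsection{Main contributions}

Our first result (Theorem~\ref{thm:main}) is a policy that remembers $n$ inter-request times per item and has no other parameter. If each hazard rate is monotone, in either direction, its miss probability exceeds the optimum by at most $20/\sqrt n$, and it makes a bounded number of transfers per request. The same policy converges to the optimum for arbitrary laws, and attains the large-scale limit of \citet{cfp}. Theorem~\ref{thm:regret} bounds its regret when it starts with no data.

Our second result (Theorem~\ref{thm:all}) assumes nothing about the hazard rates. It compares the policy with \emph{every} causal policy, including those that know the laws. The gap depends only on $n$ and on the number of transfers the competitor makes per request.

Third, Theorem~\ref{thm:lower} gives matching lower bounds for these three theorems, including a logarithmic factor in the last one.

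Finally, Theorem~\ref{thm:evict} treats classical caches, which load an item only when it is requested. There the hazard rate bound is in general not attainable. We give a rule that ignores the laws and is asymptotically optimal among all eviction policies, uniformly over the laws and the catalog size.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:string} defines the policy and proves the two inequalities. The performance guarantees are in Section~\ref{sec:performance}, the lower bounds in Section~\ref{sec:lower}, and the eviction rule in Section~\ref{sec:eviction}. Sections~\ref{sec:examples} and~\ref{sec:conclusions} contain examples and conclusions. Three probabilistic estimates are proved in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Renewal requests}

We call the time between consecutive requests for an item a \emph{gap}. The following is our only standing assumption.

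\begin{assumption}
The request processes $\Phi_1,\dots,\Phi_N$ are independent stationary renewal processes. The gaps of $\Phi_i$ have a density and a finite mean $1/\lambda_i$. The memory size satisfies $1\leq C<N$.
\end{assumption}

Let $F_i$ be the gap distribution and $S_i=1-F_i$. On the set of possible ages $\{a>0:S_i(a)>0\}$, define the cumulative hazard $\Lambda_i=-\log S_i$ and the hazard rate $\eta_i=\Lambda_i'$. The total rate is $\lambda^N=\sum_i\lambda_i$. The \emph{age} $a_i(t)$ is the time since the last request for $i$ strictly before $t$. We drop the index when discussing a single item. We identify a continuous function of locally bounded variation with its measure, so that $\Lambda(a,b]=\Lambda(b)-\Lambda(a)$.

We use two standard facts \citep[see][]{bremaud}. First, $\eta_i(a_i(t))$ is the stochastic intensity of $\Phi_i$ for the joint history. Second, at a fixed time $t$ the age has density $\lambda S$, and the completed gaps $T_1,T_2,\dots$, listed from the most recent, are i.i.d.\ with law $F$ and independent of the age. Hence, if $T\sim F$ is a further independent gap, then for $\psi\geq0$,
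\begin{equation}\label{eq:inversion}
\E\,\psi(a(t),T_1,T_2,\dots)=\lambda\,\E\int_0^T\psi(a,T_1,T_2,\dots)\,da.
\end{equation}

\subsection{Causal policies}

A \emph{causal policy} is a process $\cC(t)$, $t>0$, of sets of at most $C$ items, where $\cC(t)$ is a measurable function of $t$, of the requests strictly before $t$, and of an independent random seed. Its expected number of misses in $(0,t]$ and its \emph{miss probability} are
\begin{equation}\label{eq:misses}
\cM_\cC(t)=\int_0^t\E\sum_{i\notin\cC(s)}\eta_i(a_i(s))\,ds,
\qquad M_\cC=\limsup_{t\to\infty}\frac{\cM_\cC(t)}{\lambda^Nt}.
\end{equation}
Storing the $C$ largest hazard rates minimizes the integrand. We write $M^*$ for the resulting optimal miss probability.

Suppose that the paths of $\cC$ are left-continuous step functions. A \emph{prefetch} is the entry of an item into memory at a time when that item is not requested. A \emph{transfer} is a miss or a prefetch. The \emph{transfer ratio} $B_\cC$ is defined like $M_\cC$, with transfers in place of misses. For other policies we set $B_\cC=\infty$. An \emph{eviction policy} is one with step paths that never prefetches, so that $B_\cC=M_\cC$. It may decline to keep a requested item.

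\subsection{Ranking policies}

A \emph{ranking policy} gives each item a score $X_i(t)$ that depends only on the past of $\Phi_i$, and stores the $C$ highest scores, breaking ties by label. By a \emph{half-line} we mean a set $(-\infty,\theta)$ or $(-\infty,\theta]$.

\begin{lemma}\label{lem:rank}
For a ranking policy there are random half-lines $L_i(t)$ such that $i\notin\cC(t)$ if and only if $X_i(t)\in L_i(t)$. The process $L_i$ is independent of $\Phi_i$, and is stationary if the scores are.
\end{lemma}
\begin{proof}
Let $\theta$ be the score of the item ranked $C$-th among those other than $i$. Include $\theta$ in the half-line if that item wins ties against $i$.
\end{proof}

\begin{definition}
A function $\varphi$ of the age has \emph{order $k$} if $\{\varphi\in L\}$ is a union of at most $k$ intervals for every half-line $L$. An \emph{age policy of order $k$} is a ranking policy with scores $\varphi_i(a_i(t))$, where each $\varphi_i$ has order $k$.
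\end{definition}

Monotone and bathtub-shaped functions have order $1$, and unimodal functions have order $2$. LRU and the static policies are age policies of order $1$. If all hazard rates have order $k$, the optimal policy is an age policy of order $k$.

\section{The taut string policy}\label{sec:string}

\subsection{Definition}

Fix a window $n\geq1$ and deterministic \emph{widths} $0<w_1\leq\dots\leq w_n$. Sort the last $n$ gaps of an item as $t_1<\dots<t_n$, and put $t_0=0$ and $r_j=n-j+1$. We call $(t_{j-1},t_j]$ the $j$-th cell. Let $w(a)=w_j$ on this cell, and $w(a)=w_n$ for $a>t_n$.

Let $A$ be the interpolated Nelson--Aalen estimator of $\Lambda$. That is, $A(0)=0$, $A$ increases linearly by $1/r_j$ over the $j$-th cell, and $A$ is constant after $t_n$. Consider the continuous functions $g$ that are linear on each cell, vanish at $0$ and on $[t_n,\infty)$, and satisfy $0\leq g(t_j)\leq w_j$. They all satisfy $0\leq g\leq w$. The \emph{taut string} is $\hL=A+g$, where $g$ minimizes $\int(A'+g')^2$ in this class. We write $\heta$ for its left derivative, a step function.

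\begin{definition}
The \emph{taut string policy} $\hC$ is the ranking policy with scores $X_i(t)=\heta_i(a_i(t))$, where $\heta_i$ is computed from the last $n$ gaps of item $i$ completed before $t$.
\end{definition}

The function $\heta_i$ is recomputed only when item $i$ is requested. This takes time linear in $n$ on sorted data \citep{dk}.

The derivative of the objective with respect to $g(t_j)$, for $0<j<n$, is $2(\heta(t_j)-\heta(t_j+))$. The optimality conditions therefore say that
\begin{equation}\label{eq:contact}
\heta\text{ jumps up only where }g=w,\text{ and jumps down only where }g=0.
\end{equation}
On a maximal interval where $\heta$ takes its least value over $(0,t_n]$, the function $g$ starts at $0$, so $\hL$ grows at least as much as $A$. Thus $\heta>0$ on $(0,t_n]$. Since $\heta=0$ afterwards, \eqref{eq:contact} also holds at $t_n$.

\subsection{Two inequalities for the score}

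We first split the sampling error into a part that fits inside the tube and a part of small total variation. The proof is in the Appendix.

\begin{lemma}\label{lem:noise}
There is a decomposition $\Lambda-A=Y+V^+-V^-$, determined by $F$ and the sample, in which $|Y|\leq w/4$ and $V^\pm$ are nondecreasing, locally absolutely continuous and zero at the origin. If $V=V^++V^-$ and $T\sim F$ is independent of the sample, then
\begin{equation}\label{eq:eps}
\E V(T)\leq\varepsilon_w:=\frac1{n+1}\Big[1+\min_{0\leq p\leq n}\Big(\sum_{j\leq p}\frac{12}{r_jw_j}+4(n-p)\Big)\Big].
\end{equation}
\end{lemma}

The bound does not depend on $F$. Now let $\rho=\Lambda-\hL$, the measure with density $\eta-\heta$. For a half-line $L$, the set $D=\{\heta\in L\}$ is a finite union of intervals. We call the finite right endpoints of its components the \emph{exits} of $D$.

\begin{proposition}\label{prop:two}
For every interval of ages $(a,b]$ and every set $D=\{\heta\in L\}$,
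\begin{align}
-\rho(a,b]&\leq V^-(a,b]+\tfrac32w(b),\label{eq:over}\\
\rho(D\cap(a,b])&\leq V^+(a,b]+g(a)+\tfrac12w(b)\ind{b\in D}-\tfrac12\sum_{\text{exits }c\in(a,b)}w(c).\label{eq:under}
\end{align}
\end{proposition}
\begin{proof}
We have $\rho=Y+V^+-V^--g$. Since $w$ is nondecreasing, $|Y(b)-Y(a)|\leq w(b)/2$. Also $g(b)-g(a)\leq w(b)$, and \eqref{eq:over} follows.

For each component $(c',c]$ of $D\cap(a,b]$, the same identity gives
\[
\rho(c',c]\leq V^+(c',c]+\tfrac12w(c)-g(c)+g(c').
\]
If $c'>a$, then $\heta$ jumps down at $c'$, so $g(c')=0$ by \eqref{eq:contact}. If $c<b$, then $c$ is an exit and $\heta$ jumps up there, so $g(c)=w(c)$. If $c=b$, then $b\in D$. Summing over the components proves \eqref{eq:under}.
\end{proof}

The negative sum in \eqref{eq:under} is the essential point. The set $D$ is chosen from the data and may have many components, but the contact with the tube more than pays for the noise on each of them.

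\section{Performance guarantees}\label{sec:performance}

For a causal policy $\cC$, define the \emph{predicted} miss probability $P_\cC$ by \eqref{eq:misses}, with the taut string scores $X_i(s)$ in place of $\eta_i(a_i(s))$. The scores are nonnegative, so
\begin{equation}\label{eq:greedy}
P_{\hC}\leq P_\cC\quad\text{for every causal policy }\cC.
\end{equation}
We will use \eqref{eq:under} to show that the left side is not too optimistic, and \eqref{eq:over} to show that the right side is not too pessimistic.

Let $\Eb$ denote expectation when an item $i$ is drawn with probability $\lambda_i/\lambda^N$, and then its sample, a further gap $T$ and the half-line $L_i(0)$ of Lemma~\ref{lem:rank} are drawn independently. For the policy $\hC$, put $D=\{\heta_i\in L_i(0)\}$, and let $U$ be the mean under $\Eb$ of the number of exits of $D$ in $(0,T)$.

\begin{lemma}\label{lem:own}
For any widths, $M_{\hC}=\Eb\ind{T\in D}$, and
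\begin{gather}
M_{\hC}+\tfrac12w_1U\leq P_{\hC}+\Eb V^+(T)+\tfrac12\Eb\big[w(T)\ind{T\in D}\big],\label{eq:own}\\
B_{\hC}\leq2(U+M_{\hC}).\label{eq:transfers}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank} and \eqref{eq:inversion},
\[
M_{\hC}=\Eb\Lambda(D\cap(0,T])=\Eb\int_DS\,d\Lambda=\Eb\ind{T\in D},
\qquad P_{\hC}=\Eb\hL(D\cap(0,T]).
\]
Applying \eqref{eq:under} on $(0,T]$ gives \eqref{eq:own}.

For each item, the request times and the jump times of its score form a stationary, locally finite set. These sets are independent, so almost surely they are disjoint. The memory therefore changes only when a single score $X_i$ jumps out of $L_i(t)$ or into it. In the first case $i$ is loaded, and in the second case one other item is loaded.

Condition on $\Phi_i$. Since $L_i$ is stationary and independent of $\Phi_i$, the expected numbers of these jumps do not change if $L_i(t)$ is replaced by the constant $L_i(0)$. Per request of the whole system, there are then on average $U$ jumps out between requests for the item concerned, and at most $\Eb\ind{T\in D}=M_{\hC}$ jumps out at its requests. Only the former are prefetches. Jumps into and out of a constant half-line alternate, so there are at most $U+M_{\hC}$ jumps in. Adding the misses, $B_{\hC}\leq M_{\hC}+U+(U+M_{\hC})$.
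\end{proof}

\subsection{Comparison with the optimal policy}

In this subsection and the next we use the widths
\begin{equation}\label{eq:widths}
w_j=\frac2{\sqrt{\ell\,r_j}},\qquad\text{and put}\qquad\gamma=\frac{8k}{\sqrt\ell}+12\sqrt\ell,
\end{equation}
where $\ell\geq1$. The default choice $\ell=1$ needs no information and gives $\gamma=8k+12$. If the order $k$ is known, $\ell=k$ gives $\gamma=20\sqrt k$.

\begin{theorem}[Near-optimality with a finite window]\label{thm:main}
For all $N$, $C$, $n$ and gap laws, and every age policy $\cC$ of order $k$,
\[
M_{\hC}\leq M_\cC+\frac\gamma{\sqrt n}.
\]
If all hazard rates have order $k$, then $M_{\hC}\leq M^*+\gamma/\sqrt n$ and $B_{\hC}\leq16k+24\ell+2$. In particular, if each hazard rate is monotone, the default policy satisfies $M_{\hC}\leq M^*+20/\sqrt n$.
\end{theorem}
\begin{proof}
Let $L_i'$ be the half-lines of $\cC$ and $D'=\{\varphi_i\in L'_i(0)\}$. The set $D'\cap(0,T]$ is a union of at most $k$ intervals. By \eqref{eq:inversion} and \eqref{eq:over},
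\[
P_\cC-M_\cC=-\Eb\rho(D'\cap(0,T])\leq\Eb V^-(T)+\tfrac32k\,\Eb w(T).
\]
Combining this with \eqref{eq:greedy} and \eqref{eq:own},
\begin{equation}\label{eq:chain}
M_{\hC}+\tfrac12w_1U\leq M_\cC+\Eb[V(T)+2kw(T)].
\end{equation}
By exchangeability, $T$ falls in each cell, or beyond $t_n$, with probability $1/(n+1)$. Since $\sum_{r\leq n}r^{-1/2}\leq2\sqrt n-1$, we get $\E w(T)\leq4/\sqrt{\ell n}$. Taking $p=n$ in \eqref{eq:eps} gives $\varepsilon_w\leq12\sqrt{\ell/n}$. Thus, for every item,
\begin{equation}\label{eq:budget}
\E[V(T)+2kw(T)]\leq\gamma/\sqrt n,
\end{equation}
which proves the first claim. If the hazard rates have order $k$, take $\cC$ to be the optimal policy. As $M_{\hC}\geq M^*$ and $w_1/2=1/\sqrt{\ell n}$, inequality \eqref{eq:chain} also gives $U\leq\gamma\sqrt\ell=8k+12\ell$. Now apply \eqref{eq:transfers}.
\end{proof}

\begin{corollary}[Universality and large-scale limit]\label{cor:universal}
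Let $\ell=1$. For arbitrary gap laws, $M_{\hC}\to M^*$ as $n\to\infty$. If $F_i(a)=F(\lambda_ia)$ for a fixed law $F$ of mean one, then $M_{\hC}-M^*\to0$ uniformly in $N$, $C$ and $\lambda_1,\dots,\lambda_N$.
\end{corollary}
\begin{proof}
Given $\epsilon>0$, choose step functions $\varphi_i$ with finitely many steps such that $\int|\eta_i-\varphi_i|S_i\leq\epsilon$. This is possible because $\int\eta_iS_i=1$. They define an age policy $\cC$ of some finite order $k$. At any time, its miss intensity exceeds the optimal one by at most $\sum_i|\eta_i-\varphi_i|(a_i(t))$, whose mean is at most $\epsilon\lambda^N$. Hence $M_\cC\leq M^*+\epsilon$, and $M_{\hC}\leq M^*+\epsilon+(8k+12)/\sqrt n$. For a scale family we can take $\varphi_i(a)=\lambda_i\varphi(\lambda_ia)$, so that $k$ depends only on $F$ and $\epsilon$.
\end{proof}

Consequently, under the hypotheses of \citet{cfp}, their limit for $M^*$ is also the limit of $M_{\hC}$, however slowly $n$ tends to infinity with $N$.

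\subsection{Starting with no data}

A \emph{cold-start policy} is a causal policy that does not depend on the laws and sees only the requests after time $0$. We define one, $\hC_\infty$, as follows. An item with no observed gap has score $0$. An item with $m\geq1$ observed gaps uses the taut string with widths \eqref{eq:widths} on its last $n$ gaps, where $n$ is the largest power of two not exceeding $m$.

\begin{theorem}[Regret]\label{thm:regret}
For all $N$, $C$ and gap laws, every age policy $\cC$ of order $k$, and every $t>0$,
\[
\cM_{\hC_\infty}(t)-\cM_\cC(t)\leq9\gamma\sum_{i=1}^N\sqrt{\lambda_it}\leq9\gamma\sqrt{N\lambda^Nt}.
\]
If all hazard rates have order $k$, this holds with $\cM_\cC(t)=\lambda^NM^*t$. For arbitrary gap laws, $M_{\hC_\infty}=M^*$.
\end{theorem}
\begin{proof}
Since $\hC_\infty$ stores the largest scores, the left side is at most $\sum_iR_i$, where
\[
R_i=\int_0^t\E\Big[\big(\eta_i(a_i(s))-X_i(s)\big)\big(\ind{i\notin\hC_\infty(s)}-\ind{i\notin\cC(s)}\big)\Big]ds.
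\]
Fix an item and put $y=\lambda t$. The times up to its second request contribute at most $\E\min(2,\Phi(0,t])\leq\sqrt{2y}$.

At time $s$, let $\sigma_n=T_1+\dots+T_n$. The window $n\in\{1,2,4,\dots\}$ is in use exactly when the age lies in $[s-\sigma_{2n},s-\sigma_n)$. Let $I_n(s)$ be the closure of this interval and $I=I_n(s)\cap(0,T]$. By Lemma~\ref{lem:rank} and \eqref{eq:inversion}, the contribution of window $n$ at time $s$ is
\[
\lambda\,\E\big[\rho(D\cap I)-\rho(D'\cap I)\big].
\]
Here $\rho$ is built from $T_1,\dots,T_n$, $D=\{\heta\in L_i(s)\}$ and $D'=\{\varphi\in L'\}$. The half-line $L'$ of $\cC$ is independent of the gaps and its law does not depend on $s$, so we may use the same $L'$, $T$ and $T_1,T_2,\dots$ for all $s$.

Let $b_l$ be the right endpoints of the at most $k$ components of $D'\cap(0,T]$. The left end of $I$ is $0$ or $s-\sigma_{2n}$, and its right end is $T$ or $s-\sigma_n$. Since $g(0)=0$ and $g\leq w\leq2$, Proposition~\ref{prop:two} bounds $\rho(D\cap I)-\rho(D'\cap I)$ by
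\[
V(I)+w(T)\Big[\tfrac12\ind{T\in I_n(s)}+\tfrac32\sum_l\ind{b_l\in I_n(s)}\Big]
+4\cdot\ind{0<s-\sigma_n<T}+2\cdot\ind{0<s-\sigma_{2n}<T}.
\]
This bound no longer involves $L_i(s)$, and we integrate it over $s\in(0,t]$.

Any given age belongs to $I_n(s)$ for a set of times of length at most $\min(t,\sigma_{2n}-\sigma_n)$. This variable is independent of $(T_1,\dots,T_n,T,L')$ and has mean at most $\min(y,n)/\lambda$. By \eqref{eq:budget}, the first two terms therefore contribute at most $\gamma\min(y,n)/\sqrt n$. For the last two terms, \eqref{eq:inversion} gives
\[
\lambda\int_0^t\p(0<s-\sigma_n<T)\,ds=\p(a(t)+\sigma_n<t)=\p(\Phi(0,t)>n)\leq\min(1,y/n)\leq\sqrt{y/n}.
\]
Summing the geometric series over powers of two,
\[
R_i\leq\sqrt{2y}+7\gamma\sqrt y+21\sqrt y\leq9\gamma\sqrt y,
\]
because $\gamma\geq12$. The second inequality of the theorem is Cauchy--Schwarz. For the last claim, divide by $\lambda^Nt$, let $t\to\infty$, and use the age policies from the proof of Corollary~\ref{cor:universal}.
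\end{proof}

\subsection{Arbitrary laws and arbitrary competitors}

If the hazard rates oscillate arbitrarily, no finite window comes uniformly close to $M^*$, as Theorem~\ref{thm:lower} will show. However, exploiting oscillations takes transfers. The next result shows that this is the only obstruction.

\begin{theorem}[Comparison with every causal policy]\label{thm:all}
Let all widths equal $\kappa\in(0,1]$, and put $\varepsilon=13\log(3+\kappa n)/(\kappa n)$. For all $N$, $C$ and gap laws, and every causal policy $\cC$,
\begin{align}
M_{\hC}&\leq M_\cC+4\kappa B_\cC+2\varepsilon,\label{eq:all1}\\
(1-\kappa)M_{\hC}+\tfrac14\kappa B_{\hC}&\leq M_\cC+\tfrac32\kappa B_\cC+\varepsilon.\label{eq:all2}
\end{align}
In particular, if $1\leq b\leq n$ and $\kappa=\sqrt{\log(en/b)/(bn)}$, then
\begin{equation}\label{eq:all3}
M_{\hC}\leq\inf_{\cC:\,B_\cC\leq b}M_\cC+56\sqrt{\frac{b\log(en/b)}n}.
\end{equation}
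\end{theorem}
\begin{proof}
With the best $p$ in \eqref{eq:eps},
\[
(n+1)\varepsilon_w\leq1+\int_0^n\min\Big(4,\frac{12}{\kappa r}\Big)dr\leq1+\frac{12}\kappa\log(3+\kappa n),
\]
so $\varepsilon_w\leq\varepsilon$.

Assume $B_\cC<\infty$. Cut the set of times in $(0,t]$ at which $i\notin\cC$ into intervals, splitting also at the requests for $i$. Each interval lies within one gap, and ends with a miss of $i$, with a prefetch of $i$, or at $t$. Let $v_i(s)$ be the density of $V^-$ for the sample and the age of item $i$ at time $s$. Applying \eqref{eq:over} to each interval gives, on every path,
\[
\int_0^t\big(X_i(s)-\eta_i(a_i(s))\big)\ind{i\notin\cC(s)}\,ds\leq\int_0^tv_i(s)\,ds+\tfrac32\kappa\big(1+\#\{\text{transfers of $i$ in }(0,t]\}\big).
\]
By \eqref{eq:inversion}, $\E v_i(s)=\lambda_i\E V^-(T)$. Hence $P_\cC\leq M_\cC+\frac32\kappa B_\cC+\Eb V^-(T)$. With \eqref{eq:greedy} and Lemma~\ref{lem:own}, this yields
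\[
(1-\tfrac12\kappa)M_{\hC}+\tfrac12\kappa U\leq M_\cC+\tfrac32\kappa B_\cC+\varepsilon.
\]
Now \eqref{eq:all2} follows from \eqref{eq:transfers}. For \eqref{eq:all1}, drop $U$ and use $(1-\kappa/2)^{-1}\leq1+\kappa\leq2$ and $M_\cC\leq B_\cC$. Finally, the stated $\kappa$ is at most $1/b$, so $\log(3+\kappa n)\leq2\log(en/b)$, and \eqref{eq:all1} gives \eqref{eq:all3}.
\end{proof}

Inequality \eqref{eq:all2} controls the policy's own transfers. Against eviction policies, \eqref{eq:all1} becomes the relative bound $M_{\hC}\leq(1+4\kappa)M_\cC+2\varepsilon$, which remains informative when misses are rare.

\section{Lower bounds}\label{sec:lower}

A policy has \emph{window $n$} if $\cC(t)$ is a function, the same for all laws, of $t$, the seed, and the age and last $n$ gaps of every item.

\begin{theorem}[Minimax optimality]\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold whenever $N\geq2C$.
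\begin{enumerate}
\item[(a)] Let $1\leq k\leq n$. For every policy $\cC$ with window $n$, there are hazard rates of order $k$ for which $M_\cC\geq M^*+c\sqrt{k/n}$.
\item[(b)] Let $10\leq b\leq n$. For every policy $\cC$ with window $n$, there are gap laws for which an optimal policy has transfer ratio at most $b$ and $M_\cC\geq M^*+c\sqrt{b\log(en/b)/n}$.
\item[(c)] Let $t\geq k\geq1$. For every cold-start policy $\cC$, there are hazard rates of order $k$ for which $\cM_\cC(t)\geq\lambda^NM^*t+c\sum_i\sqrt{k\lambda_it}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Assouad's method \citep[see][]{tsybakov}.

\emph{The instances.} Items $C+1,\dots,2C$ are Poisson with rate $1$, and later items are Poisson with rate $N^{-2}$. Choose $J\geq1$ and positive integers $q_0,\dots,q_{J-1}$ with $q_je^j\leq6n$, and put
\[
\alpha_j=\tfrac15\sqrt{q_je^j/n}\leq\tfrac12.
\]
Divide $(j,j+1]$ into $q_j$ equal blocks. For each item $i\leq C$ and each block $Q\subset(j,j+1]$, draw an independent uniform sign $\omega_{i,Q}$. Set $\eta_i=1+\omega_{i,Q}\alpha_j$ on the first half of $Q$ and $\eta_i=1-\omega_{i,Q}\alpha_j$ on the second half. Set $\eta_i=1$ beyond $J$. For all signs, $|\Lambda_i(a)-a|\leq1/4$, $\lambda_i\in[1/2,3/2]$ and $\lambda^N\leq4C$.

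The hit intensity of any policy is at most $C+\sum_{i\leq C}(\eta_i-1)\ind{i\in\cC}$. Consider the policy that, for each $i\leq C$, stores $i$ when $\eta_i>1$ and stores $C+i$ otherwise. Its hit intensity is $C+\sum_{i\leq C}(\eta_i-1)^+$, so it is optimal. The excess miss rate of $\cC$ at time $s$ is therefore at least
\begin{equation}\label{eq:excess}
\sum_{i\leq C}\E\Big[|\eta_i(a_i(s))-1|\;;\;\ind{i\in\cC(s)}\neq\ind{\eta_i(a_i(s))>1}\Big].
\end{equation}

\emph{Testing one sign.} Flipping $\omega_{i,Q}$ changes the hazard rate of item $i$ from some $\eta$ to $\widetilde\eta$. The Kullback--Leibler divergence between the two gap laws is
\[
\int S\Big(\eta\log\frac\eta{\widetilde\eta}-\eta+\widetilde\eta\Big)\leq\int S\,\frac{(\eta-\widetilde\eta)^2}{\widetilde\eta}\leq\frac{8\alpha_j^2e^{-j+1/4}}{q_j}\leq\frac1{2n}.
\]
By Pinsker's inequality, the two laws of $n$ gaps are within $1/2$ in total variation. Given $a_i(s)=a\in Q$, the decision on item $i$ is a test of $\omega_{i,Q}$ based on $n$ gaps and on independent data that do not involve this sign. Its average error probability is thus at least $1/4$. For all signs, the age density on $(j,j+1]$ is at least $\frac12e^{-j-5/4}$. Hence the average of \eqref{eq:excess} over the signs is, at every time, at least
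\begin{equation}\label{eq:assouad}
\frac{Ce^{-5/4}}8\sum_{j<J}\alpha_je^{-j}=\frac{Ce^{-5/4}}{40}\sum_{j<J}\sqrt{\frac{q_je^{-j}}n}.
\end{equation}
So for some choice of signs, $M_\cC-M^*$ is at least \eqref{eq:assouad} divided by $4C$.

\emph{Part (a).} For $k\geq2$ take $J=1$ and $q_0=k-1$. Each hazard rate has at most $2k-1$ constant pieces, and so has order $k$. For $k=1$ use instead the constant hazard rates $1+\omega_i\alpha$, with $\alpha=1/(5\sqrt n)$. The divergence is at most $4\alpha^2/(1-\alpha)^2\leq1/(2n)$, and the bound on the age density over $(0,1]$ still holds. This gives \eqref{eq:assouad} with $J=q_0=1$.

\emph{Part (b).} Take $J=1+\lfloor\frac12\log(n/b)\rfloor$ and $q_j=\lceil be^j/(10J)\rceil$. Then $q_je^j\leq be^{2j}/10+e^j\leq2n$, as required. The sum on the right of \eqref{eq:assouad} is at least $\sqrt{bJ/(10n)}$, and $J\geq\frac13\log(en/b)$. The optimal policy above switches between $i$ and $C+i$ only at requests for $i$, or when the age of $i$ reaches the midpoint or the end of a block. Counting also the misses, its transfer ratio is at most
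\[
2+2e^{1/4}\sum_{j<J}q_je^{-j}\leq2+2.6\,(b/10+1.6)\leq b.
\]

\emph{Part (c).} Use the instances of (a) with $n=\lceil12t\rceil$. The hazard rates are at most $3/2$, so comparison with a Poisson process gives $\p(T_1+\dots+T_n\leq t)\leq3t/(2n)\leq1/8$. Outside this event, for $s\leq t$, the age and last $n$ gaps of item $i$ determine all its requests in $(0,s)$. The decision on $i$ thus agrees with a test based on $n$ gaps with probability at least $7/8$, and its average error probability is at least $1/8$. So half of \eqref{eq:assouad} is a lower bound at every $s\leq t$, and the average regret is at least a constant times $C\sqrt{kt}$. Finally, $\sum_i\sqrt{\lambda_i}\leq4C$.
\end{proof}

\section{Eviction without prefetching}\label{sec:eviction}

An eviction policy must hold an item from one request to the next in order to obtain a hit. Holding it up to age $a$ yields a hit with probability $F(a)$, and uses memory for a mean time $\int_0^aS$. The relevant score is therefore the slope of the concave hull of the curve $a\mapsto(\int_0^aS,F(a))$, as in the index of \citet{gittins} for job scheduling. We use its empirical version.

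Let $\widehat F$ be the empirical distribution of the last $n$ gaps. Put $\widehat S=r_j/n$ on the $j$-th cell and $\widehat S=0$ after $t_n$, and let $z(a)=\int_0^a\widehat S$. Let $G$ be the least concave majorant of the points $(z(t_j),j/n)$, $0\leq j\leq n$. Define $\xi(a)$ as the left derivative of $G$ at $z(a)$ for $a\leq t_n$, and as $0$ afterwards. In this section the score of item $i$ is $X_i(t)=\xi_i(a_i(t))$. It is nonincreasing between requests.

\begin{definition}
The policy $\widetilde\cC$ starts from any content and loads the requested item at each miss. If $C+1$ items are then present, it drops the one with the lowest updated score, which may be the requested item.
\end{definition}

\begin{theorem}[Universally near-optimal eviction]\label{thm:evict}
For all $N$, $C$, $n$ and gap laws, and every eviction policy $\cC$,
\[
M_{\widetilde\cC}\leq M_\cC+\frac{24}{\sqrt n}+\frac{140}{\sqrt C}.
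\]
If all hazard rates are nonincreasing, the same bound holds with $M^*$ in place of $M_\cC$.
\end{theorem}

We need two lemmas, proved in the Appendix. The first plays the role of Proposition~\ref{prop:two}. The second bounds the fluctuation of the number of high scores.

\begin{lemma}\label{lem:ttt}
There is a function $d$ of $F$ and the sample, with $\E d\leq12/\sqrt n$, such that $F(a)\leq\int_0^a\xi S+d$ for all $a\in[0,\infty]$. If $(0,a]=\{\xi>\theta\}$ for some $\theta\geq0$, then also $F(a)\geq\int_0^a\xi S-d$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\tau=C/\lambda^N$ and $K=1200$. If $u=\sum_j\p(X_j(0)\geq x)<C$, then the probability that at least $C$ scores are simultaneously at least $x$ at some time in $(0,\tau)$ is at most $KC/(C-u)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:evict}]
Let $\mu=\sum_i\p(X_i(0)\in\cdot)$ and $u(x)=\mu(x,\infty)$. Each positive value of $\xi$ is the reciprocal of one of finitely many nonzero linear forms in $t_1,\dots,t_n$. Hence $\mu$ has no positive atoms, and $u$ is continuous on $[0,\infty)$. Put
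\[
\theta^*=\min\{\theta\geq0:u(\theta)\leq C\},\qquad R=\int_{x>\theta^*}x\,\mu(dx),\qquad\delta=\frac{12\lambda^N}{\sqrt n}.
\]
Either $\theta^*=0$ or $u(\theta^*)=C$. So, for every causal policy and every time $s$,
\begin{equation}\label{eq:dual}
\E\sum_{i\in\cC(s)}X_i(s)\leq\theta^*C+\sum_i\E(X_i(s)-\theta^*)^+=R.
\end{equation}

\emph{The competitor.} We claim that the hit rate $h=\lambda^N(1-M_\cC)$ satisfies $h\leq R+\delta$. At a request for $i$, condition on the past of $\Phi_i$, on the whole of the other processes, and on the seed. This determines the age $a^*\in[0,\infty]$ at which $\cC$ drops $i$ if it is not requested again. The next gap still has law $F_i$, and $\cC$ cannot reload the item before it ends. So the next request is a hit with conditional probability $F_i(a^*)$, while the conditional mean of $\int X_i(s)\ind{i\in\cC(s)}ds$ over the gap is $\int_0^{a^*}\xi_iS_i$. By Lemma~\ref{lem:ttt}, the first quantity exceeds the second by at most $d$.

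Sum over the requests in $(0,t]$. The terms $d$ have total mean at most $\delta t$. The first request for each item adds at most $1$, and the part of its last gap beyond $t$ adds at most $\int\xi\leq n$. The claim follows from \eqref{eq:dual}.

If the hazard rates are nonincreasing, the claim also holds for the optimal policy. Indeed, given $L_i(0)$, the ages at which it stores $i$ form an initial interval, so we can apply Lemma~\ref{lem:ttt}, \eqref{eq:inversion} and \eqref{eq:dual} directly.

\emph{The policy $\widetilde\cC$.} For $x>\theta^*$ let $q(x)=\min\{1,KC/(C-u(x))^2\}$, a continuous nonincreasing function. Put
\[
\bar q=\frac1C\int_0^C\min\Big\{1,\frac{KC}{(C-v)^2}\Big\}dv\leq\min\{1,2\sqrt{K/C}\}.
\]
The map $u$ carries the restriction of $\mu$ to $(\theta^*,\infty)$ to Lebesgue measure on $(0,u(\theta^*))$, and the last integrand is nondecreasing. Therefore
\begin{equation}\label{eq:qbar}
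\int_{x>\theta^*}q\,d\mu\leq u(\theta^*)\,\bar q\leq C\bar q.
\end{equation}
Call item $i$ \emph{crowded} at time $t$ if $X_i(t)>\theta^*$ and, at some time in $(t-\tau,t)$, at least $C$ other items had scores at least $X_i(t)$. By independence, stationarity and Lemma~\ref{lem:max}, this event has probability at most $q(X_i(t))\ind{X_i(t)>\theta^*}$ given $\Phi_i$.

Consider a miss of item $i$ at time $t$ with $X_i(t)>\theta^*$, other than its first request. The item was dropped at some time $s<t$ in the same gap. Just after $s$, there were $C$ other items with scores at least $X_i(s+)$, and $X_i$ does not increase on $(s,t]$. If $t-s<\tau$, then $i$ is crowded at the request. If $t-s\geq\tau$, then $i$ is crowded throughout $(s,s+\tau)$, and these intervals are disjoint for different misses of $i$. By \eqref{eq:qbar}, misses of the second kind occur at total rate at most $C\bar q/\tau=\lambda^N\bar q$.

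Let $\nu(dx)$ be the rate of requests that find the score of their item in $dx$. We have shown that the hit rate $\widetilde h=\lambda^N(1-M_{\widetilde\cC})$ satisfies
\[
\widetilde h\geq\int_{x>\theta^*}(1-q)\,d\nu-\lambda^N\bar q.
\]
Lemma~\ref{lem:ttt} and \eqref{eq:inversion} give $\nu(\theta,\infty)\geq\int_{x>\theta}x\,\mu(dx)-\delta$ for all $\theta\geq0$. The function $(1-q)\ind{x>\theta^*}$ has values in $[0,1]$, and its strict superlevel sets are of the form $(\theta,\infty)$ or empty. Hence
\[
\int_{x>\theta^*}(1-q)\,d\nu\geq\int_{x>\theta^*}(1-q(x))\,x\,\mu(dx)-\delta\geq(1-\bar q)R-\delta.
\]
The last step uses \eqref{eq:qbar} and Chebyshev's inequality for the two nondecreasing functions $x$ and $1-q(x)$. Since $R\geq h-\delta$ and $h\leq\lambda^N$, we conclude that $\widetilde h\geq h-2\delta-2\lambda^N\bar q$. Divide by $\lambda^N$ and note that $4\sqrt K<140$.
\end{proof}

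\section{Parametric examples}\label{sec:examples}

\begin{example}[Mixed bursty and regular traffic]
The Pareto laws $S(a)=(1+\beta a)^{-\alpha}$ have decreasing hazard rates, and Erlang laws have increasing ones. Suppose that each item follows one of these laws, with its own shape and rate. The default policy is within $20/\sqrt n$ of $M^*$ without being told which items are bursty. If log-normal items are added, whose hazard rates are unimodal, the same policy is within $28/\sqrt n$.
\end{example}

\begin{example}[Nearly periodic traffic]\label{ex:periodic}
Let all gaps be uniform on $[1,1+\epsilon]$. The hazard rate is nondecreasing and vanishes before age $1$. An item has age above $1$ with probability at most $\epsilon/2$, so Markov's inequality gives $M^*\leq N\epsilon/(2C)$. The default policy therefore has $M_{\hC}\leq N\epsilon/(2C)+20/\sqrt n$, and the window it needs does not grow as $\epsilon\to0$. In contrast, each hit of an eviction policy uses a slot for at least one time unit. So every eviction policy, including LRU and the static policy, has miss probability at least $1-(1+\epsilon/2)C/N$.
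\end{example}

\section{Conclusions}\label{sec:conclusions}

For independent renewal requests, the stochastic intensity bound can be attained without knowing the laws. We determined the worst-case cost of this ignorance up to absolute constants, both for a finite window and over a finite horizon. With a window, the cost does not depend on the size of the system or on the popularities. It depends on the number of oscillations of the hazard rates or, for arbitrary laws, on the transfer ratio of the competitor. When prefetching is not allowed, a single eviction rule is asymptotically optimal for all laws.

Several questions remain. Our policies keep $n$ numbers for every item in the catalog, and we have not tried to compress this state or to optimize the constants. Theorem~\ref{thm:evict} is informative only for large $C$, and we do not know the minimax rate for eviction policies when $C$ is fixed. Finally, the proofs use independence between items and between successive gaps, so correlated and Markov-modulated traffic will need further ideas.

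\appendix
\section{Appendix: Proofs of the probabilistic estimates}

Since $F$ is continuous, $\Lambda(T_1),\dots,\Lambda(T_n)$ are independent standard exponentials. By R\'enyi's representation of their order statistics,
\[
\chi_j:=r_j\,\Lambda(t_{j-1},t_j]
\]
is standard exponential and independent of $t_1,\dots,t_{j-1}$. Also $S(t_j)$ has the $\mathrm{Beta}(r_j,j)$ law. With $r_0=n+1$, we thus have $\E S(t_j)=r_j/(n+1)$ for $0\leq j\leq n$.

\subsection{Proof of Lemma~\ref{lem:noise}}

Start from $Y(0)=0$ and, on the $j$-th cell, reflect the increments of $\Lambda-A$ in the interval $[-w_j/4,w_j/4]$. The starting point lies in this interval because the widths are nondecreasing. The two-sided regulator \citep[Chapter~2]{harrison} provides continuous nondecreasing functions $V^\pm$ such that $Y=\Lambda-A-V^++V^-$ stays in the interval, $V^+$ increases only when $Y=w_j/4$, and $V^-$ increases only when $Y=-w_j/4$. After $t_n$, keep $Y$ and $V^-$ constant and set $dV^+=d\Lambda$.

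We claim that $dV^+\leq d\Lambda$. Take a subinterval of a cell so short that $Y$ does not visit both barriers in it. There $V^+$ can increase only between the first and last visits to the upper barrier. Between these visits its increment equals that of $\Lambda-A$, which proves the claim. In the same way $dV^-\leq dA$. Hence $V^\pm$ are locally absolutely continuous, and for $a$ in the $j$-th cell,
\[
-A(t_{j-1},a]\leq Y(a)-Y(t_{j-1})\leq\Lambda(t_{j-1},a].
\]
On this cell, $Y\,dY=Y\,d(\Lambda-A)-\frac14w_j\,dV$. Write $Y_j=Y(t_j)$ and $v_j=V(t_{j-1},t_j]$. Integrating over the cell and using the last display,
\[
\frac{w_j}4v_j\leq\frac{Y_{j-1}^2-Y_j^2}2+Y_{j-1}\frac{\chi_j-1}{r_j}+\frac{\chi_j^2+1}{2r_j^2}.
\]
Multiply by $4S(t_{j-1})/w_j$ and sum over $j\leq p$. These weights are nonincreasing and $Y_0=0$, so the first terms have a nonpositive sum. The middle terms have mean zero, because $Y_{j-1}$ and $S(t_{j-1})$ are functions of $t_1,\dots,t_{j-1}$. Since $\E\chi_j^2=2$ and $\E S(t_{j-1})\leq2r_j/(n+1)$,
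\[
\E\sum_{j\leq p}S(t_{j-1})v_j\leq\sum_{j\leq p}\frac{6\,\E S(t_{j-1})}{w_jr_j^2}\leq\frac1{n+1}\sum_{j\leq p}\frac{12}{r_jw_j}.
\]
For $j>p$ we use $v_j\leq(\chi_j+1)/r_j$, which gives $\E[S(t_{j-1})v_j]\leq4/(n+1)$. Finally,
\[
\E V(T)=\E\int S\,dV\leq\E\sum_{j\leq n}S(t_{j-1})v_j+\E\int_{t_n}^\infty S\,d\Lambda,
\]
and the last term equals $\E S(t_n)=1/(n+1)$.\qed

\subsection{Proof of Lemma~\ref{lem:ttt}}

Let $\Gamma(a)=\int_0^a\xi\widehat S=G(z(a))$. This is a distribution function on $[0,t_n]$, and $\Gamma\geq\widehat F$. If $(0,a]=\{\xi>\theta\}$, then $z(a)$ is a vertex or an endpoint of $G$, so $\Gamma(a)=\widehat F(a)$. Both inequalities of the lemma therefore hold with
\[
d=\sup|\widehat F-F|+\int\xi\,|S-\widehat S|.
\]
The inequality $\p(\sup|\widehat F-F|>x)\leq2e^{-2nx^2}$ \citep{massart} shows that the first term has mean at most $2/\sqrt n$.

For the second term, let $\zeta(a)=\sup_{(0,a]}|S/\widehat S-1|$ for $a\leq t_n$. As $\zeta$ is nondecreasing and $\Gamma\geq\widehat F$,
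\[
\int\xi\,|S-\widehat S|\leq\int\zeta\,d\Gamma\leq\int\zeta\,d\widehat F=\frac1n\sum_{j=1}^n\zeta(t_j).
\]
Put $Z_j=(n+1)S(t_j)/r_j$. This is a martingale with $Z_0=1$, because $\E e^{-\chi_j/r_j}=r_j/r_{j-1}$. Its variance is $j/((n+2)r_j)\leq1/r_j$. On the $l$-th cell,
\[
\frac n{n+1}Z_l\leq\frac S{\widehat S}\leq\Big(1+\frac1{r_l}\Big)Z_{l-1}.
\]
Hence $\zeta(t_j)\leq2\max_{l\leq j}|Z_l-1|+1/r_j$, and Doob's $L^2$ inequality gives $\E\zeta(t_j)\leq5/\sqrt{r_j}$. The second term of $d$ thus has mean at most $10/\sqrt n$.\qed

\subsection{Proof of Lemma~\ref{lem:max}}

The processes $I_j(s)=\ind{X_j(s)\geq x}$ are independent step functions, and $\E\sum_jI_j(s)=u$. Let $\omega_j$ be independent uniform signs. By symmetrization, with suprema over $s\in(0,\tau)$,
\begin{equation}\label{eq:symm}
\E\sup_s\Big|\sum_jI_j(s)-u\Big|^2\leq4\,\E\sup_s\Big|\sum_j\omega_jI_j(s)\Big|^2.
\end{equation}
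Starting from the zero vector and changing one coordinate at a time, we can visit in order all values of $(I_j(s))_j$. A coordinate switches on only initially or at a request, and switches off no more often than it switches on. So the number $p$ of steps satisfies $\E p\leq2(u+\lambda^N\tau)\leq4C$.

Condition on this path, and let $W_0=0,W_1,\dots,W_p$ be the signed sums along it. An increment over $2^v$ steps is a sum of at most $2^v$ independent signs, so its fourth moment is at most $3\cdot4^v$. There are at most $p/2^v$ dyadic blocks of this length in $[0,p]$, so the largest absolute increment over them has $L^4$ norm at most $(3p2^v)^{1/4}$. Each $W_l$ is a sum of dyadic increments, at most one of each length. Therefore
\[
\Big\|\max_l|W_l|\Big\|_4\leq\sum_{2^v\leq p}(3p2^v)^{1/4}\leq\frac{3^{1/4}\sqrt p}{1-2^{-1/4}}\leq\sqrt{75p}.
\]
The right side of \eqref{eq:symm} is thus at most $4\cdot75\cdot4C=KC$, and Markov's inequality completes the proof.\qed

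\end{document}
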